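\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\newcommand{\fp}{\mathrm{f.p.}\!}
\begin{document}

\begin{center}
{\Large\bf Higher-order radiative corrections to the Casimir effect
for the light scalar field between Neumann plates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the Casimir energy of the $O(N)$ $\lambda\phi^4$ model between two
Neumann plates a distance $a$ apart, going beyond the known $\lambda^{3/2}$
term. For the massless field, the terms of order $\lambda^2$,
$\lambda^{5/2}\ln\lambda$, $\lambda^{5/2}$ and $\lambda^3\ln\lambda$ are found
in closed form. For $m^2a^2=O(\lambda)$, where the ordinary loop expansion
fails, we obtain the energy through order $\lambda^{5/2}$, uniformly in the
mass. In $4-\epsilon$ dimensions the same calculation gives the critical Casimir
amplitude of a film with two special surfaces through order
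$\epsilon^3\ln\epsilon$.
\end{abstract}

The Casimir effect \cite{Casimir} of a free field depends only on its
eigenfrequencies. With interactions the eigenmodes matter too, and the
$\lambda\phi^4$ model between parallel plates is the simplest place to see how.
For the massless field, the $O(\lambda)$ correction is the same for Dirichlet
and Neumann plates \cite{Symanzik,KD}. Barone, Cavalcanti and Farina \cite{BCF}
computed this correction for any mass, found that the mass spoils the equality,
and asked what happens to the massless field at higher orders.

The first answer came from Diehl, Gr\"uneberg and Shpot \cite{DGS,GD}. Between
Neumann plates there is a constant mode, which acquires a mass from the
interaction and produces a term of order $\lambda^{3/2}$ (for periodic
conditions, see also \cite{AC}). They computed this term and described the form
of the subsequent ones. Later work treated Robin conditions \cite{DS} and the
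fusion of boundaries \cite{DKPW}, but to our knowledge no complete order beyond
$\lambda^{3/2}$ has been obtained for Neumann plates. Much more is known in the
translation-invariant case of periodic conditions, which is the thermal problem
\cite{PS,BN,Gynther}. Here we obtain the next four terms for Neumann plates and
include a small mass. The results are Eqs.~(\ref{main}), (\ref{light}) and
(\ref{amp}). We use the effective-theory method of Braaten and Nieto \cite{BN},
the zero-mode separation of \cite{DGS}, and position-space integration in the
manner of Arnold and Zhai \cite{AZ}. The new ingredient is the exact evaluation
of the three-loop vacuum graphs and two-loop mass graphs with reflections. All
expansions are meant in the sense of renormalized perturbation theory.

We consider an $N$-component field in $d+1$ Euclidean dimensions,
$d=3-\epsilon$, with\footnote{Conventions: $\hbar=c=1$; $r$ is the distance
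along the plates, Euclidean time included; $\int_r=\int d^dr$; energies are per
unit area. Each loop carries the $\overline{\rm MS}$ factor
$(e^{\gamma}\mu^2/4\pi)^{\epsilon/2}$. We put this factor in every propagator
and its inverse in $\int_r$.}
\begin{equation}
{\cal L}_{\rm E}=\frac12(\partial_\mu\phi)^2+\frac12m_0^2\phi^2
+\frac{\lambda_0}{4!}(\phi^2)^2,\qquad
\partial_z\phi\big|_{z=0}=\partial_z\phi\big|_{z=a}=0 .
\end{equation}
With $\alpha=\lambda/16\pi^2$, the counterterms are the bulk ones,
\begin{equation}
\label{ct}
\lambda_0=\lambda\Big[1+\frac{(N+8)\alpha}{3\epsilon}\Big],\qquad
m_0^2=m^2\Big[1+\frac{(N+2)\alpha}{3}
\Big(\frac1\epsilon+\ln\frac\mu m+\frac12\Big)\Big],
\end{equation}
so that $m$ is the physical mass, as in \cite{BCF}. No $\phi^2$ term is added on
the plates. In dimensional regularization this defines the ``special'' boundary
condition of surface critical phenomena \cite{DGS}. Until the final formulas we
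use units in which $a=\pi$, and we write
\begin{equation}
s=1-\epsilon,\quad \ell=\ln\frac{\mu a}{2\pi},\quad
\eta_k=\frac{\zeta'(-k)}{\zeta(-k)},\quad
y=144\,\zeta'(-2)=-\frac{36\,\zeta(3)}{\pi^2}.
\end{equation}

For $m^2=O(\alpha)$ the energy is the sum of a hard part $E_{\rm h}$, from
momenta of order $1/a$, and a soft part $E_{\rm s}$. The latter is the vacuum
energy of the constant mode $\chi$, whose $d$-dimensional Lagrangian is
\begin{equation}
{\cal L}_{\rm eff}=\frac12(\nabla\chi)^2+\frac12(m_3^2+\delta m_3^2)\chi^2
+\frac{\lambda_3}{4!}(\chi^2)^2+\cdots,\qquad
\lambda_3=\frac\lambda a+O(\alpha^2).
\end{equation}
Both $E_{\rm h}$ and $m_3^2+\delta m_3^2$ are given by ordinary perturbation
theory, with the integrands expanded in $m^2$ and scaleless integrals set to
zero \cite{BN}.

Since $m_3^2=O(\alpha)$, an $l$-loop soft graph is of order
$\lambda_3^{l-1}m_3^{4-l}\sim\alpha^{1+l/2}$, up to logarithms. The correction
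to $\lambda_3$ first enters at order $\alpha^3$, with no $\ln\alpha$. The
omitted operators, including the correction to the kinetic term, have
coefficients $O(\alpha^2)$ or smaller and first enter at order $\alpha^{7/2}$.
We therefore need $E_{\rm h}$ to three loops, $m_3^2$ to two loops, and
$E_{\rm s}$ to three loops together with its four-loop logarithm.

We begin with $E_{\rm h}$ at $m=0$. The free Green's function is
\begin{equation}
G(x,x')=P(r,z-z')+P(r,z+z'),\qquad
P(r,u)=\frac1{2\pi}\sum_{n=-\infty}^{\infty}e^{inu}D_n(r),
\end{equation}
where $D_n$ is the $d$-dimensional propagator of mass $|n|$. One has
$D_n(0)=A|n|^s$, with $0^s\equiv0$ and
\begin{equation}
A=\Big(\frac{e^\gamma\mu^2}{4\pi}\Big)^{\epsilon/2}
\frac{\Gamma(1-d/2)}{(4\pi)^{d/2}}
=-\frac1{4\pi}\big[1+\epsilon(1+\ell)+\cdots\big].
\end{equation}
It follows that
\begin{equation}
V(z)\equiv G(x,x)=\sum_jV_je^{2ijz},\qquad
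V_j=\frac{A|j|^s}{2\pi}\quad(j\ne0),\qquad V_0=R,
\end{equation}
\begin{equation}
R=\frac A\pi\zeta(-s)=\frac{1+\epsilon(1+\ell+\eta_1)}{48\pi^2},\qquad
J_{nn'}\equiv\int_rD_nD_{n'}=-A\,\frac{|n|^s-|n'|^s}{n^2-n'^2}.
\end{equation}
Here $J_{00}=0$, and for $|n|=|n'|\neq0$ the quotient is taken as a limit. We
shall also need
\begin{equation}
\Pi\equiv\frac1{2\pi}\sum_nJ_{nn}=-\frac{As}{2\pi}\zeta(1+\epsilon)
=\frac1{8\pi^2}\Big(\frac1\epsilon+\ell+\gamma\Big).
\end{equation}
In expanded expressions we omit the powers of $\epsilon$ that will not be
needed. To three loops,
\begin{equation}
\label{loops}
E_{\rm h}=E_0+\frac{N(N+2)}{24}\lambda_0I
-\frac{N(N+2)}{144}\lambda_0^2\big[(N+2)C+B\big],
\end{equation}
where the one- and two-loop terms are
\begin{align}
E_0&=\frac{NA}{d}\zeta(-d)
=-\frac N{1440\pi}\Big[1+\epsilon\Big(\frac43+\ell+\eta_3\Big)\Big],\\
I&=\int_0^\pi\! dz\,V^2=\frac{A^2}\pi\Big[\zeta^2(-s)+\frac12\zeta(-2s)\Big]
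=\frac{1+\epsilon(2+2\ell+2\eta_1+y)}{2304\pi^3},
\end{align}
and the chain and basketball graphs are
\begin{equation}
C=\int_0^\pi\! dz\,dz'\int_rV(z)\,G^2\,V(z'),\qquad
B=\int_0^\pi\! dz\,dz'\int_rG^4 .
\end{equation}

Let us evaluate $C$. Its integrand is even and $2\pi$-periodic in $z$ and in
$z'$. Extending both integrals to the whole circle gives
$C=\frac14\sum_{j,k}J_{j+k,\,j-k}(V_j+V_k)^2$, summed over all integers.
Separating the terms with $jk=0$, we get
\begin{equation}
\label{C1}
C=-\frac{A^3}{16\pi^2}\Big\{S+2s\big[\zeta(2-3s)+4\zeta(-s)\zeta(2-2s)
+4\zeta^2(-s)\zeta(2-s)\big]\Big\},
\end{equation}
\begin{equation}
S=2\sum_{j=1}^\infty j^{3s-2}\sideset{}{'}\sum_{k=1}^{j}f(k/j),\qquad
f(t)=\frac{(1+t)^s-(1-t)^s}{t}\,(1+t^s)^2,
\end{equation}
where the prime halves the last term. The series converges for large
${\rm Re}\,\epsilon$. To continue it we use the generalized Euler--Maclaurin
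formula \cite{Navot}: if $f\sim\sum a_\beta t^\beta$ at $t=0$ and
$f\sim\sum a'_\beta(1-t)^\beta$ at $t=1$, then
\begin{equation}
\label{EM}
\sideset{}{'}\sum_{k=1}^{j}f(k/j)\sim j\int_0^1\!f\,dt
+\sum_\beta a_\beta\,\zeta(-\beta)j^{-\beta}
+\sum_{\beta\ne0}a'_\beta\,\zeta(-\beta)j^{-\beta}.
\end{equation}
Keep the exponents $\beta$ that tend to $0$, $1$ or $2$ as $\epsilon\to0$. The
remainder is $O(j^{-3+O(\epsilon)})$, so its contribution to $S$ is analytic
near $\epsilon=0$. That contribution vanishes at $\epsilon=0$, because there
$f=2(1+t)^2$ and Eq.~(\ref{EM}) is exact, with the value
$\frac{14}3j-1+\frac1{3j}$.

On summing over $j$, each retained power produces a factor $\zeta(2-3s+\beta)$,
which is regular unless $\beta\to2$. The regular terms add up to
$2[\frac{14}3\zeta(-2)-\zeta(-1)+\frac13\zeta(0)]=-\frac16$. There are three
exponents that tend to $2$. The exponent $\beta=2$ drops out because
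$\zeta(-2)=0$. The exponent $\beta=1+s$, at $t=1$, has $a'_\beta=-4\epsilon$
and contributes $O(\epsilon)$. The exponent $\beta=2s$, at $t=0$, has
$a_\beta=2s$ and contributes $4s\,\zeta(-2s)\zeta(1+\epsilon)\to8\zeta'(-2)$.
Hence $S=8\zeta'(-2)-\frac16$. The rational terms cancel in Eq.~(\ref{C1}), and
\begin{equation}
\label{C2}
C=-\frac{A^3}{2\pi^2}\big[s\,\zeta^2(-s)\zeta(1+\epsilon)+\zeta'(-2)\big]
+O(\epsilon)=I\,\Pi+O(\epsilon).
\end{equation}

We turn to $B$. Once $z$ and $z'$ run over the whole circle, $z-z'$ and $z+z'$
can be integrated independently over a period. With
$p_k(r)=\int_{-\pi}^{\pi}du\,P^k(r,u)$, the binomial expansion of $G^4$ gives
\begin{equation}
\label{B1}
B=\pi\int_rp_4+2\int_rp_1p_3+\frac32\int_rp_2^2 .
\end{equation}
At $\epsilon=0$, Laplace's integral for the Legendre polynomials ${\cal P}_k$
yields
\begin{equation}
P(r,u)=\frac1{8\pi^2r}\,\frac{\sinh r}{\cosh r-\cos u},\qquad
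p_k(r)=\frac{2\pi}{(8\pi^2r)^k}\,{\cal P}_{k-1}(\coth r).
\end{equation}
All radial integrals will be done with the following rule. Suppose that
$F(r,\epsilon)$ has power expansions at $r=0$ and $r=\infty$, with coefficients
regular at $\epsilon=0$. Let $c_i(\epsilon)\,r^{-1+k_i\epsilon}$ be those terms
that reduce to $1/r$. Splitting the integral at $r=1$ and integrating the
nonintegrable powers explicitly, one finds
\begin{equation}
\label{rule}
\int_0^\infty\! F\,dr=\sum_{r\to0}\frac{c_i(\epsilon)}{k_i\epsilon}
-\sum_{r\to\infty}\frac{c_i(\epsilon)}{k_i\epsilon}
+\fp\int_0^\infty\! F(r,0)\,dr+O(\epsilon),
\end{equation}
where the finite part drops powers and logarithms of the
cutoffs.\footnote{\label{mellin}With pure powers omitted, the Mellin transforms
$\int_0^\infty dr\,r^{\xi-1}(\cdots)$ of $\coth r$, $\sinh^{-2}r$ and
$\coth r\,\sinh^{-2}r$ are $2^{-\xi}\Gamma(\xi)$ times $2\zeta(\xi)$,
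$4\zeta(\xi-1)$ and $4\zeta(\xi-2)$, respectively. The finite parts are the
constant terms of their Laurent series at $\xi=-1$ or $\xi=0$:
\begin{gather*}
\fp\int\frac{dr}{r^2\sinh^2r}=-8\zeta'(-2),\qquad
\fp\int\frac{{\cal P}_3(\coth r)}{r^2}\,dr
=\frac{1-\gamma-\ln2+2\eta_1-\eta_3}6,\\
\fp\int\frac{dr}{r\sinh^2r}=\frac{\gamma+\ln2-\eta_1}3,\qquad
\fp\int\frac{\coth r}r\,dr=\gamma-\ln\pi .
\end{gather*}}

To find the $c_i$, note that near the origin
\begin{equation}
P=P_\infty+R+R'\,(r^2-d\,u^2)+\cdots,\qquad
R'\big|_{\epsilon=0}=-\frac1{2880\pi^2},
\end{equation}
where $P_\infty\propto(r^2+u^2)^{-(d-1)/2}$ is the bulk propagator and the other
terms are the sum of its periodic images. Thus $p_k$ consists of a regular series
in $r^2$ and of singular terms $r^{1-l(d-1)+2i}$, with $1\le l\le k$, which come
from $u\sim r$. At $\epsilon=0$ the two series have opposite parity, and their
coefficients have no poles. At large $r$, $P\to D_0/2\pi$ up to exponentially
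small terms. Elementary integration gives
\begin{align}
\int_r\int\! du\,P_\infty^2&=b\int dr\,r^{-1+\epsilon},&
b&=\frac{1+\epsilon(\gamma+\ln\mu)}{8\pi^2},\\
\int_rD_0^3&=c\int dr\,r^{-1+2\epsilon},&
c&=\frac{1+\epsilon(1+2\gamma+2\ln\mu)}{16\pi^2}.
\end{align}

None of the integrands in Eq.~(\ref{B1}) has a $1/r$ term at infinity. At the
origin, the first has two such terms. One comes from $6R^2P_\infty^2$. The other
comes from $4R'(r^2-d\,u^2)P_\infty^3$ and equals
$-\epsilon R'r^{-1+2\epsilon}/16\pi^4$ to leading order in $\epsilon$. Therefore
\begin{align}
\int_rp_4&=\frac{6R^2b}\epsilon-\frac{R'}{32\pi^4}
+\frac1{512\pi^6}\,\fp\int\frac{{\cal P}_3(\coth r)}{r^2}\,dr\nonumber\\
&=\frac1{3072\pi^6}\Big(\frac1\epsilon+3\ell+4\eta_1-\eta_3+\frac{91}{30}\Big),
\end{align}
in agreement with the thermal basketball integral of \cite{AZ}. In the second
integral, $r^{d-1}p_1$ is exactly proportional to $r$ and $p_3$ has no $r^{-2}$
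term, so only the finite part remains:
\begin{equation}
\int_rp_1p_3=\frac3{512\pi^5}\,\fp\int\frac{dr}{r^2\sinh^2r}
=-\frac{3\zeta'(-2)}{64\pi^5}.
\end{equation}
In the third, the leading singular term of $p_2$ multiplies its constant term,
which is $\frac1{2\pi}\sum_nD_n^2(0)=A^2\zeta(-2s)/\pi$. The latter is
$O(\epsilon)$, but it meets a pole:
\begin{equation}
\int_rp_2^2=\frac{2b}\epsilon\,\frac{A^2\zeta(-2s)}\pi
+\frac1{256\pi^5}\,\fp\int\frac{dr}{r^2\sinh^2r}
=\frac{\zeta'(-2)}{32\pi^5}-\frac{\zeta'(-2)}{32\pi^5}=0 .
\end{equation}
Adding the three integrals, we have
\begin{equation}
\label{B2}
B=\frac1{3072\pi^5}
\Big(\frac1\epsilon+3\ell+4\eta_1-\eta_3+\frac{91}{30}-2y\Big).
\end{equation}

We now insert Eqs.~(\ref{ct}), (\ref{C2}) and (\ref{B2}) into Eq.~(\ref{loops}).
Relative to the two-loop term, the poles add up to
$[\frac{N+8}3-\frac{N+2}3-2]\,\alpha/\epsilon=0$, and we are left with
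\begin{equation}
\label{Eh}
\frac{E_{\rm h}}{E_0}=1-\frac{5(N+2)}{12}\,\alpha
\Big[1+\epsilon\Big(\ell+\frac23+2\eta_1-\eta_3+y\Big)-\alpha K\Big],
\end{equation}
\begin{equation}
\label{K}
K=\frac{N+8}3\,\ell+\frac{N+2}3\,\gamma+\frac{31}{15}+4\eta_1-2\eta_3
+\frac{216\,\zeta(3)}{\pi^2}.
\end{equation}

Next we compute the mass of $\chi$. It is the self-energy of the constant mode
at zero momentum, including the graphs that can be cut along a single nonconstant
mode:
\begin{align}
m_3^2+\delta m_3^2={}&m_0^2+\frac{N+2}6\,(\lambda_0R-\lambda m^2\Pi)\nonumber\\
&-\frac{(N+2)^2}{36}\lambda^2\Big(\frac W\pi+U\Big)-\frac{N+2}{18}\lambda^2Y .
\label{m1}
\end{align}
The double tadpole $W$ and the mode-mixing term $U$ are single sums,
\begin{align}
W&=\int_0^\pi\!dz\,dz'\int_rG^2V(z')=\sum_{n=1}^\infty J_{nn}(R+V_n)
=\pi R\,\Pi+\frac1{128\pi^3},\\
U&=\sum_{j=1}^\infty\frac{2V_j^2}{(2j)^2}=\frac{A^2}{8\pi^2}\zeta(2\epsilon)
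=-\frac1{256\pi^4}.
\end{align}
The sunset graph is treated like $B$:
\begin{equation}
Y=\frac1\pi\int_0^\pi\!dz\,dz'\int_rG^3=\int_rp_3+\frac3{2\pi}\int_rp_1p_2 .
\end{equation}
Both integrands have a $1/r$ term at infinity, and the first also has one at the
origin. Equation~(\ref{rule}) and footnote~\ref{mellin} give
\begin{align}
\int_rp_3&=\frac{3Rb}\epsilon-\frac c{8\pi^2\epsilon}
+\frac{\gamma+\ln2-\eta_1}{128\pi^4}=0,\\
\int_rp_1p_2&=-\frac c{4\pi\epsilon}+\frac{\gamma-\ln\pi}{32\pi^3}
=-\frac1{64\pi^3}\Big(\frac1\epsilon+1+2\ell+2\ln2\pi\Big).
\end{align}
The pole left in Eq.~(\ref{m1}) is $\delta m_3^2=4(N+2)\alpha^2/9\epsilon$. With
the definitions
\begin{equation}
\label{ML}
M^2=\frac{(N+2)\alpha}{18},\qquad L=\ln\frac{ma}{2\pi}+\gamma-\frac12,
\end{equation}
the finite part reads
\begin{gather}
\label{m3}
m_3^2=m^2\Big[1-\frac{N+2}3\alpha L\Big]
+M^2\big[1+\epsilon(1+\ell+\eta_1)+\alpha\kappa\big],\\
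\kappa=\Big(16-\frac{N+8}3\Big)\ell-\frac{N+2}3\Big(\gamma+\frac32\Big)
+8+2\eta_1+12\ln2\pi .
\end{gather}

The soft part has the same graphs as Eq.~(\ref{loops}), built with the propagator
$D$ of mass $m_3$ and with $\lambda_3=16\pi\alpha$. Writing $g=D(0)=Am_3^s$, we
have
\begin{align}
E_{\rm s}={}&\frac{NA}dm_3^d+\frac{N(N+2)}{24}\lambda_3g^2
+\frac N2\,\delta m_3^2\,g\nonumber\\
&-\frac{N(N+2)}{144}\lambda_3^2
\Big[\frac{(N+2)g^2}{8\pi m_3}+\int_rD^4\Big].
\label{Es1}
\end{align}
By Eq.~(\ref{rule}),
\begin{equation}
\int_rD^4=\frac{2cg}\epsilon+\fp\int\frac{e^{-4m_3r}}{64\pi^3r^2}\,dr
=-\frac{m_3}{64\pi^3}\Big(\frac2\epsilon+8+6\ln\frac\mu{2m_3}-4\ln2\Big).
\end{equation}
This pole is canceled by the $\delta m_3^2$ found above. At $\epsilon=0$,
\begin{align}
E_{\rm s}={}&-\frac{Nm_3^3}{12\pi}+\frac{N(N+2)}{24\pi}\alpha m_3^2\nonumber\\
&+\frac{N(N+2)}{36\pi}\alpha^2m_3
\Big[6-\frac{N+2}2+4\ln\frac\mu{4m_3}\Big].
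\label{Es2}
\end{align}

At four loops, the graphs made only of tadpoles contain no logarithm, and two
others remain. The first is the basketball with a tadpole insertion. It amounts
to the shift $m_3^2\to m_3^2+(N+2)\lambda_3g/6$, or
$m_3\to m_3-(N+2)\alpha/3$, in the logarithmic term of Eq.~(\ref{Es2}). The
second is the ring of three bubbles, with weight $N(N+2)(N+8)\lambda_3^3/1296$.
A bubble of momentum $p\gg m_3$ equals $1/8p$, so the ring integral contains
$\ln(\mu/m_3)/1024\pi^2$. Together they give
\begin{equation}
\label{E4}
E_{\rm s}^{(4)}=\frac{N(N+2)}{324\pi}\big[(N+8)\pi^2-12(N+2)\big]\,
\alpha^3\ln\frac\mu{m_3}+O(\alpha^3).
\end{equation}
Equations (\ref{Es2}) and (\ref{E4}) concern the three-dimensional theory alone,
and are known from the thermal problem \cite{BN,Gynther}.

We can now set $d=3$ and $m=0$, add Eqs.~(\ref{Eh}), (\ref{Es2}) and (\ref{E4}),
and use Eq.~(\ref{m3}). Restoring $a$, we obtain
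\begin{align}
E_{\rm NN}=-\frac{N\pi^2}{1440\,a^3}\Big\{&1-\frac{5(N+2)}{12}\alpha+120M^3
+\frac{5(N+2)}{12}\big[K-8(N+2)\big]\alpha^2\nonumber\\
&+120\,\alpha M^3Q(M)\nonumber\\
&+\frac{20(N+2)}9\big[(N+8)\pi^2-12(N+2)\big]\alpha^3\ln\alpha
+O(\alpha^3)\Big\},
\label{main}
\end{align}
where $K$ and $M$ are given by Eqs.~(\ref{K}) and (\ref{ML}), and
\begin{equation}
Q(w)=24\ln2w-\frac{N+8}2\,\ell+(N+2)\Big(\frac94-\frac\gamma2\Big)
-24+3\eta_1+18\ln2\pi .
\end{equation}
For a single field and $\mu=2\pi/a$, the expression in braces is
\begin{equation}
1-\frac54\alpha+\frac{10\sqrt6}3\alpha^{3/2}+14.50\,\alpha^2
+\big(40\sqrt6\ln\alpha+131.1\big)\alpha^{5/2}
+60(\pi^2-4)\,\alpha^3\ln\alpha+\cdots .
\end{equation}
The first three terms are those of \cite{KD,DGS}. The result is independent of
$\mu$ to the order shown, since $\mu\,d\alpha/d\mu=(N+8)\alpha^2/3+\cdots$. As a
further check, one can delete the image term of $G$ and work on the circle of
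length $2a$. This halves $\lambda_3$ and removes $Y$, the $\zeta(3)$ in $K$ and
the $\frac32$ in $\kappa$. For $N=1$ one then recovers the thermal results of
\cite{PS,BN}.

Let us now include a mass with $m^2=O(\alpha)$. Expanding the hard graphs in
$m^2$ adds the terms
\begin{equation}
\frac{N\pi}2Rm_0^2-\frac{N(N+2)}{12}\lambda m^2W-\frac{N\pi}4\Pi m^4 .
\end{equation}
From these we must subtract the bulk energy
$-\frac{Nm^4}{32\pi}(\frac1\epsilon+\ln\frac\mu m+\frac34)$ and the energy
$-Nm^3/24\pi$ of the two isolated plates. The latter has no $O(\lambda)$
correction when $m$ is the physical mass \cite{BCF}. What remains is
\begin{equation}
\frac{Nm^2}{96\pi}\Big[1-\frac{N+2}3\alpha(L+3)\Big]
-\frac{Nm^4}{32\pi}\Big(L-\frac14\Big)+\frac{Nm^3}{24\pi}.
\end{equation}
The neglected terms carry at most two powers of $\ln m$ and are of order
$\alpha m^4$, $\alpha^2m^2$ or smaller. Define $\bar m=ma/\pi$ and
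$w=(\bar m^2+M^2)^{1/2}$. Adding Eqs.~(\ref{Eh}) and (\ref{Es2}), we find
\begin{align}
E_{\rm NN}=-\frac{N\pi^2}{1440\,a^3}\Big\{&1-15\bar m^2-\frac{5(N+2)}{12}\alpha
+120w^3-60\bar m^3\nonumber\\
&+45\bar m^4\Big(L-\frac14\Big)
+5(N+2)\alpha\Big[\frac{\alpha K}{12}+\bar m^2(L+3)-12w^2\Big]\nonumber\\
&+60\,\alpha w\big[2M^2Q(w)-(N+2)\bar m^2L\big]
+O(\alpha^3\ln^2\alpha)\Big\},
\label{light}
\end{align}
uniformly for bounded $\bar m^2/\alpha$.

If Eq.~(\ref{light}) is reexpanded in $\lambda$ at fixed $m$, its first-order
term for $N=1$ is
\begin{equation}
\frac{\lambda m^2}{512\pi^2a}
\Big[\frac1{36\bar m^2}-\frac2{3\bar m}+3-\frac L3+4\bar mL\Big].
\end{equation}
This agrees, term by term, with the small-mass expansion of the result of
\cite{BCF},\footnote{One needs the expansion \cite{DJ}
$$
\sum_{n=1}^\infty\frac{K_1(nz)}n=\frac{\pi^2}{6z}-\frac\pi2
-\frac z4\Big(\ln\frac z{4\pi}+\gamma-\frac12\Big)+O(z^3).
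$$}
\begin{equation}
E_{\rm NN}^{(1)}=\frac{\lambda m^2}{512\pi^2a}
\Big[\Big(1-\frac2\pi\sum_{n=1}^\infty\frac{K_1(2amn)}n\Big)^2-1\Big].
\end{equation}
The higher orders contain terms $\lambda^k\bar m^{3-2k}$, which diverge as
$m\to0$. They are all comparable when $\bar m^2\sim\alpha$, and they are summed
in $w^3$.

Finally, take $m=0$ and $\epsilon>0$, and put $\alpha$ at the fixed point
\cite{KSF},
\begin{equation}
\alpha_*=\frac{3\epsilon}{N+8}\big[1+h\epsilon+O(\epsilon^2)\big],\qquad
h=\frac{3(3N+14)}{(N+8)^2}.
\end{equation}
The energy is then $\Delta_{\rm sp,sp}/a^d$, where $\Delta_{\rm sp,sp}$ is the
critical Casimir amplitude of a film with two special surfaces. Besides the
$O(\epsilon)$ terms kept in Eqs.~(\ref{Eh}) and (\ref{m3}), we need two more from
Eq.~(\ref{Es1}). Divided by $E_0$, its one-loop term is
$m_3^d/\zeta(-d)=120m_3^3[1-\epsilon(\eta_3+\ln m_3)]$. Its two-loop term is
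proportional to $m_3^{2-2\epsilon}$, and so adds
$\frac{10}3(N+2)^2\alpha^2\epsilon\ln\alpha$ to the ratio. All dependence on
$\ell$ cancels. With $\rho=(N+2)/(N+8)$, the result is
\begin{align}
\Delta_{\rm sp,sp}={}&-\frac{N\,\Gamma(2-\epsilon/2)\,\zeta(4-\epsilon)}
{(4\pi)^{2-\epsilon/2}}\Big\{1-\frac54\rho\epsilon+c_2\epsilon^2\nonumber\\
&+120\Big(\frac{\rho\epsilon}6\Big)^{3/2}
\Big[1+\epsilon\Big(\frac{11}2-6\rho\Big)\ln\frac{\rho\epsilon}6
+q\,\epsilon\Big]\nonumber\\
&+\big[10\rho(1-\rho)(\pi^2-12\rho)+30\rho^2\big]\epsilon^3\ln\epsilon
+O(\epsilon^3)\Big\},
\label{amp}
\end{align}
where
\begin{align}
c_2={}&\frac54\rho\Big[\frac{11}{30}-h-4y
+\rho\Big(\gamma-\frac{751}{30}-2\eta_1+\eta_3+3y\Big)\Big],\\
q={}&\frac32(1+h+\eta_1)-\eta_3+\rho\Big(\frac{27}4-\frac32\gamma\Big)\nonumber\\
&+(1-\rho)\Big(\frac32\eta_1-12+9\ln2\pi+12\ln2\Big).
\end{align}
Through order $\epsilon^{3/2}$ this is Eq.~(20) of \cite{DGS}. For the Ising
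class, $N=1$, the expression in braces is
\begin{equation}
1-\frac5{12}\epsilon+1.571\,\epsilon^{3/2}+1.513\,\epsilon^2
+(5.500\ln\epsilon+11.28)\,\epsilon^{5/2}+16.38\,\epsilon^3\ln\epsilon+\cdots .
\end{equation}
The coefficients grow quickly, so simply setting $\epsilon=1$ does not give a
reliable estimate for three-dimensional films.

Two extensions remain open. The constant at order $\lambda^3$ requires the
four-loop hard graphs, and the three-loop Neumann energy for $ma$ of order one
requires the graphs above with massive propagators.

\end{document}
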